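# Spin Precession from Noncommutative Gravity

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

When gravity and electromagnetism share a noncommutative gauge group, the gravitational field of a star is magnetized at first order in the noncommutativity $\Theta^{\mu\nu}$. We compute the resulting torque on a magnetic star and apply it to the 76-second pulsar PSR J0901−4046. For a representative stellar model and a random orientation, the continued visibility of its beam gives $|\Theta^{ti}|\lesssim 3\times10^{-8}\,{\rm GeV}^{-2}$ and $|\Theta^{ij}|\lesssim 1.5\times10^{-11}\,{\rm GeV}^{-2}$ at 95% confidence. The first limit is thirteen orders of magnitude below the redshift bound on the same coupling. The second covers components which that bound left free.

## 1 Introduction

Gravity can be made noncommutative by writing it as a gauge theory and multiplying its fields with the Groenewold-Moyal star product. The Lorentz algebra then has to be enlarged, for example to that of $GL(2,C)$ [1,2], and ordinary fields are recovered with the Seiberg-Witten map [3]. In pure gravity the corrections start at second order in $\Theta^{\mu\nu}$ [4]. If the central $U(1)$ is identified with electromagnetism, they start at first order. The physical metric $g$ is then related to the noncommutative one $\hat g$ by

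$$g_{\mu\nu}=\hat g_{\mu\nu}-\Theta^{\rho\sigma}A_\rho\,\partial_\sigma \hat g_{\mu\nu}+{\cal O}(\Theta^2). \tag{1.1}$$

Haghighat and Stern [5] applied (1.1) to the Kerr-Newman solution with only $\Theta^{t3}$ nonzero. From the redshift of neutron star lines they obtained $|\Theta^{t3}|\lesssim{\rm MeV}^{-2}$, and they suggested that magnetars might reach ${\rm GeV}^{-2}$. We know of no later improvement for this coupling.

Much smaller numbers are quoted for other models. Clock comparisons give scales of 10 TeV and above [6], and the microwave background gives about 10 TeV [7]. Gravitational waves reach the Planck scale [8], the strongest such limit being $|\Theta^{ti}|^{1/2}<0.46\,l_P$ [9]. All of these rest on a deformation of the matter sector. In [8,9], for instance, the Einstein action is left intact, and a term of order $m^3\Theta^2$ is added to the stress tensor of a body of mass $m$. Such terms are absent when matter couples minimally to the image fields, as it does here. Our limits concern the gravitational action, so they neither supersede those results nor follow from them. The pure gravity sector has been constrained only at second order, as in the estimate $\Theta^2/\ell^4<10^{-15}$ of [10], where $\ell$ is a further length.

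The redshift test compares the small number $\Theta F$ directly with the precision of a spectral line. Here we use an effect which accumulates. The gauge symmetry behind (1.1) couples $\Theta F$ to the stress of the gravitational field. A star of mass $M$, radius $R$ and magnetic field $B$ therefore has an orientation-dependent energy of order $\Theta B\,GM^2/R$. In a time $T$ its spin $I\Omega$ turns through an angle of order

$$\Theta B\;\frac{GM^2\,T}{R\,I\Omega}. \tag{1.2}$$

For PSR J0901−4046, the factor multiplying $\Theta B$ is about $3\times10^{17}$.

Two ideas are borrowed. The coupling of $\Theta F$ to the stress tensor of a neutral field was found by Rivelles for scalars and by Schupp, Trampetić, Wess and Raffelt for neutrinos [11]. Spin precession as a test of preferred directions goes back to Nordtvedt, and was developed for pulse profiles by Shao et al. [12]. What is new here is the coupling for the gravitational field, its independence of the ordering of star products, the torque, and the limits.

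Section two derives the coupling. Section three gives the torque and the limits, together with the astrophysical assumptions on which the limits depend. A second formulation of the theory is treated in the appendix.

## 2 Weak-field action and its noncommutative corrections

We work classically, with $c=\hbar=1$ and signature $(-+++)$. As in [5], $A_\mu$ is the Gaussian potential, so that $1\ {\rm Gauss}=6.9\times10^{-20}\,{\rm GeV}^2$. (If the connection is instead taken to be $eA_\mu$, both our limits and that of [5] should be divided by $e\approx0.085$.) We write

$$\Theta^{ij}=\epsilon_{ijk}\theta_k,\qquad \Theta^{ti}=\xi_i,\qquad \{f_1,f_2\}=\Theta^{\rho\sigma}\partial_\rho f_1\,\partial_\sigma f_2 . \tag{2.1}$$

The theories considered satisfy three conditions.

(i) The gravitational action is a local star product deformation of the Einstein action. It is invariant under the noncommutative $U(1)$, and $G$ and $\Theta$ are its only dimensionful constants. Any additional fields, such as the second vierbein of $GL(2,C)$, enter the undeformed action at least quadratically. Einstein-Maxwell solutions are then solutions at $\Theta=0$, as [5] requires, and the additional fields can be set to zero at first order.

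(ii) Matter couples minimally to the Seiberg-Witten images $g_{\mu\nu}$ and $A_\mu$. This is also what allows a redshift to be read from (1.1).

(iii) The coordinates in which $\Theta^{\mu\nu}$ is constant are harmonic and asymptotically inertial.

Some condition like (iii) is needed to define the deformation, and another choice can change the coefficients below. At leading order in $GM/R$, the bound of [5] is the same in harmonic coordinates as in those used there. We impose (iii) on $g_{\mu\nu}$ with Lagrange multipliers. The Bianchi identity, which could otherwise overconstrain a theory with a fixed background [13], becomes an equation for the multipliers. They vanish at $\Theta=0$. Since the constraint is rotationally invariant and does not contain $A_\mu$, it contributes neither a torque nor a current.

We need the terms in the action of order $\Theta/G$ which are linear in $A_\mu$ and at most quadratic in the metric perturbation. Denote the components of this perturbation by $h_a$. The metric $g$ is invariant under $\delta A_\mu=\partial_\mu\lambda$, so (1.1) gives $\delta\hat h_a=\{\lambda,\hat h_a\}$. The derivative

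$$D_\mu\hat h_a=\partial_\mu\hat h_a-\{A_\mu,\hat h_a\} \tag{2.2}$$

transforms in the same way. Let ${\cal L}_0(\partial h)$ be the quadratic Einstein Lagrangian. Since $\{\lambda,{\cal L}_0\}$ is a total derivative, $\int{\cal L}_0(D\hat h)$ is an invariant action. From (1.1),

$$D_\mu\hat h_a=\partial_\mu h_a+\Theta^{\rho\sigma}A_\rho\,\partial_\sigma\partial_\mu h_a+\Theta^{\rho\sigma}F_{\mu\rho}\,\partial_\sigma h_a . \tag{2.3}$$

The second term changes the Lagrangian by $\Theta^{\rho\sigma}A_\rho\partial_\sigma{\cal L}_0$, which becomes $\frac12\Theta^{\rho\sigma}F_{\rho\sigma}{\cal L}_0$ after an integration by parts. Adding the contribution of the third term, the correction is

$${\cal L}_1=\Theta^{\rho\sigma}F_{\mu\rho}\,\tau^\mu{}_\sigma,\qquad 
\tau^\mu{}_\sigma=\frac{\partial{\cal L}_0}{\partial(\partial_\mu h_a)}\,\partial_\sigma h_a-\frac12\delta^\mu_\sigma{\cal L}_0 . \tag{2.4}$$

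We next find how any other action obeying (i) can differ from this one. The two agree at $\Theta=0$, so their difference at first order is invariant under ordinary gauge transformations. In momentum space, every first order vertex carries a factor $p\wedge q=\Theta^{\rho\sigma}p_\rho q_\sigma$ formed from two of its momenta. For an $Ah$ vertex this factor vanishes by momentum conservation.

For an $Ahh$ vertex with photon momentum $k=-p-q$, all such factors are equal up to sign. The vertex is thus $(p\wedge q)V^{\mu\,ab}$, and on dimensional grounds $V$ is linear in the momenta:

$$V^{\mu\,ab}=X^{\mu\nu\,ab}k_\nu+Y^{\mu\nu\,ab}p_\nu . \tag{2.5}$$

Gauge invariance requires $k_\mu V^{\mu\,ab}=0$ for all $k$ and $p$. Hence $Y=0$, and $X$ is antisymmetric in $\mu\nu$. The only freedom is therefore

$$\Delta{\cal L}_1=\frac1G\,C^{\mu\nu\,ab}F_{\mu\nu}\{h_a,h_b\}, \tag{2.6}$$

with constant coefficients $C$.

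A static weak field in harmonic coordinates has $h_{\mu\nu}=-2\Phi\,\delta_{\mu\nu}$, where $\Phi$ is the Newtonian potential. Every bracket in (2.6) is then a multiple of $\{\Phi,\Phi\}=0$. So for such a field, (2.4) holds in *every* theory obeying (i)–(iii), and for all six components of $\Theta^{\mu\nu}$.

For this field ${\cal L}_0=-(\nabla\Phi)^2/8\pi G$, and the nonzero components of $\tau$ are

$$\tau^t{}_t=\frac{(\nabla\Phi)^2}{16\pi G},\qquad 
\tau^i{}_j=-\frac{\partial_i\Phi\,\partial_j\Phi}{4\pi G}+\delta_{ij}\frac{(\nabla\Phi)^2}{16\pi G}. \tag{2.7}$$

They multiply $\Theta^{\rho t}F_{t\rho}=\boldsymbol\xi\cdot{\bf E}$ and $\Theta^{\rho j}F_{i\rho}=\theta_iB_j-\delta_{ij}\,\boldsymbol\theta\cdot{\bf B}+E_i\xi_j$, respectively. The result is

$${\cal L}_1=-t_{ij}\,(\theta_iB_j+\xi_iE_j),\qquad 
t_{ij}=\frac1{4\pi G}\Bigl(\partial_i\Phi\,\partial_j\Phi-\frac12\delta_{ij}(\nabla\Phi)^2\Bigr), \tag{2.8}$$

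where $t_{ij}$ is the Newtonian gravitational stress tensor.

As a check, put ${\bf E}=-\nabla\varphi$ and use $\partial_jt_{ij}=\partial_i\Phi\,\nabla^2\Phi/4\pi G$. The electric term becomes $-\varphi\,(\boldsymbol\xi\cdot\nabla\Phi)\nabla^2\Phi/4\pi G$, which is the change in ${\cal L}_0$ under $\Phi\to\Phi-\varphi\,\boldsymbol\xi\cdot\nabla\Phi$. Vacuum solutions are thus shifted by $\delta\Phi=\varphi\,\boldsymbol\xi\cdot\nabla\Phi$. For a star of charge $Q$ with only $\Theta^{t3}$ nonzero, this gives $\delta g_{tt}=-2GMQ\,\Theta^{t3}x^3/r^4$, which is the redshift correction of [5].

There is a second way to treat the additional $GL(2,C)$ fields, namely to constrain their commutative images to vanish before varying the action [2,4]. This is not covered by (i), and we carry it out in the appendix. The magnetic term in the two approaches can be written as

$${\cal L}_1=\boldsymbol{\cal M}\cdot{\bf B},\qquad 
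\boldsymbol{\cal M}=-\frac1{8\pi G}\Bigl[(2+\eta)(\boldsymbol\theta\cdot\nabla\Phi)\nabla\Phi-(\nabla\Phi)^2\,\boldsymbol\theta\Bigr], \tag{2.9}$$

where $\eta=0$ for the theories (i) and $\eta=1$ for the constrained theory. The gravitational field thus carries a magnetization $\boldsymbol{\cal M}$, even in vacuum.

The vacuum current $\nabla\times\boldsymbol{\cal M}$ does not depend on the freedom to add covariant terms of the form $\Theta Fg$ to the map (1.1). Such a redefinition changes the gravitational action only by terms proportional to the Einstein tensor.

## 3 Application to pulsars

### 3.1 Corrections to the spin evolution

Take a slowly rotating spherical star in its rest frame. Let $m(r)$ be the mass within radius $r$, and put $w=Gm^2/r^2$ and ${\bf n}={\bf x}/r$. Then $\boldsymbol{\cal M}=-f\,[(2+\eta)(\boldsymbol\theta\cdot{\bf n}){\bf n}-\boldsymbol\theta]$, with $f=w/8\pi r^2$. Its current is

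$${\bf J}=\nabla\times\boldsymbol{\cal M}=-\Bigl(f'+\frac{2+\eta}{r}f\Bigr)\boldsymbol\theta\times{\bf n}
=-\frac{w'+\eta w/r}{8\pi r^2}\;\boldsymbol\theta\times{\bf n}. \tag{3.1}$$

The correction to the Lagrangian of the star is $L_1=\int d^3x\,{\bf J}\cdot{\bf A}$. By the orthogonality of vector spherical harmonics, only the part of ${\bf A}$ of the form ${\bf a}(r)\times{\bf n}$ contributes. Higher multipoles and toroidal magnetic fields drop out. Using $\int d^2n\,(\boldsymbol\theta\times{\bf n})\cdot({\bf a}\times{\bf n})=\frac{8\pi}3\boldsymbol\theta\cdot{\bf a}$, we get

$$L_1=-\frac13\,\boldsymbol\theta\cdot\int_0^\infty dr\,\Bigl(w'+\frac{\eta w}r\Bigr){\bf a}(r). \tag{3.2}$$

Outside the star $w=GM^2/r^2$ and ${\bf a}=\boldsymbol\mu/r^2$, where $\boldsymbol\mu$ is the magnetic moment. Inside, we take the dipole component to have the same axis. We write ${\bf a}=\tilde a(x)\,\boldsymbol\mu/R^2$ and $w=\tilde w(x)\,GM^2/R^2$, with $x=r/R$. Then

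$$L_1=-K\,\frac{GM^2}{R^4}\,\boldsymbol\theta\cdot\boldsymbol\mu,\qquad 
K=-\frac{2-\eta}{12}+\frac13\int_0^1dx\,\Bigl(\tilde w'+\frac{\eta\tilde w}x\Bigr)\tilde a . \tag{3.3}$$

The values for three standard configurations are listed below. The first holds for any density profile. The other two are for uniform density, where $\tilde w=x^4$.

| Interior field | $\tilde a(x)$ | $K$ for $\eta=0$ | $K$ for $\eta=1$ |
|---|---|---|---|
| Confined to a thin crust | $0$ | $-1/6$ | $-1/12$ |
| Uniform | $x$ | $1/10$ | $1/4$ |
| Ferraro's equilibrium [14] | $(5x-3x^3)/2$ | $3/14$ | $11/28$ |

The interior and exterior contributions can have opposite signs, so $K$ vanishes for special configurations. Relativistic corrections, of relative order $GM/R$, will also modify it. We therefore keep $K$ explicit.

The undeformed theory is rotationally invariant. By Noether's theorem, the additional torque is the derivative of $L_1$ under a rotation of the star and its fields at fixed $\Theta^{\mu\nu}$. At first order this is evaluated on the uncorrected solution, so the response of the fluid and the magnetospheric plasma is not needed. The torque is $K(GM^2/R^4)\,\boldsymbol\theta\times\boldsymbol\mu$.

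Let ${\bf s}$ be the unit vector along the spin, and $\chi$ its angle with $\boldsymbol\mu$. Averaging over a rotation replaces $\boldsymbol\mu$ by $\mu\cos\chi\,{\bf s}$. The averaged spin-down torque is parallel to ${\bf s}$ and does not turn it. Hence

$$\frac{d{\bf s}}{dt}=\Gamma\,\boldsymbol\theta\times{\bf s},\qquad 
\Gamma=K\cos\chi\;\frac{GM^2\mu}{R^4I\Omega}. \tag{3.4}$$

The time-space components enter through the motion of the star. If it has velocity ${\bf u}$ in the Galactic frame, a Lorentz transformation of $\Theta^{\mu\nu}$ gives

$$\boldsymbol\theta=\boldsymbol\theta_{\rm Gal}-{\bf u}\times\boldsymbol\xi_{\rm Gal}+{\cal O}(u^2). \tag{3.5}$$

Pulsars have $u\sim10^{-3}$. The direct couplings of $\boldsymbol\xi$ to the corotation electric field and to the gravitomagnetic field are proportional to $\Omega R$, which is only $3\times10^{-6}$ for the star considered below. The spherical field of a net charge gives no torque, so the uncertain charge $Q$ is not needed. The $\Theta F^3$ terms of the deformed Maxwell action are smaller than (3.3) by $B^2R^4/GM^2\sim10^{-8}$.

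### 3.2 The 76-second pulsar

PSR J0901−4046 has period $P=75.886$ s and period derivative $\dot P=2.44\times10^{-13}$. It has been timed coherently for $T=2.6$ yr, with residuals of $10^{-4}P$ and no secular fading [15,16]. We adopt $M=1.4M_\odot$, $R=12$ km and $I=1.4\times10^{45}\,{\rm g\,cm}^2$.

The force-free spin-down law [17] is $\mu^2(1+\sin^2\chi)=IP\dot P/4\pi^2$. The smallest moment it allows is $\mu=9.4\times10^{31}\,{\rm Gauss\,cm}^3$, for which $\mu/R^3=3.8\times10^{-6}\,{\rm GeV}^2$. We also have $GM^2/R=4.3\times10^{53}$ erg and $I\Omega=1.16\times10^{44}$ erg s. Then

$$|\Gamma|\gtrsim1.4\times10^4\,|K\cos\chi|\ \ {\rm GeV^2\,s^{-1}}. \tag{3.6}$$

The pulse width at a tenth of the peak is $W\approx2.0^\circ$ [16]. The polarization swing shows that the line of sight passes within $\beta\lesssim0.2^\circ$ of the magnetic axis [15]. We assume a circular beam at fixed $\chi$. Its angular radius is then at most $(\beta^2+W^2/4)^{1/2}\approx1^\circ$. For the pulsar to remain visible, the angle $\zeta$ between ${\bf s}$ and the line of sight $\boldsymbol\ell$ must have stayed within an interval of length

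$$\Delta\approx2^\circ\approx0.035 . \tag{3.7}$$

Put $t=0$ at the middle of the observations. Define $\omega=\Gamma|\boldsymbol\theta|$, $\hat{\boldsymbol\theta}=\boldsymbol\theta/|\boldsymbol\theta|$, and the unit vector ${\bf e}={\bf s}(0)\times\boldsymbol\ell/\sin\zeta(0)$. The solution of (3.4) is a uniform rotation about $\hat{\boldsymbol\theta}$, so

$$\cos\zeta(t)-\cos\zeta(-t)=2\sin\zeta(0)\,(\hat{\boldsymbol\theta}\cdot{\bf e})\sin\omega t . \tag{3.8}$$

To leading order in $\Delta$, the left side is bounded in magnitude by $\Delta\sin\zeta(0)$. If $|\omega|T\le\pi$, we take $t=T/2$ and use $\sin y\ge2y/\pi$ on $[0,\pi/2]$. Otherwise we take $t=\pi/(2|\omega|)$. Visibility thus requires either

$$|\boldsymbol\theta\cdot{\bf e}|\le\delta\equiv\frac{\pi\Delta}{2|\Gamma|T}\qquad{\rm or}\qquad|\hat{\boldsymbol\theta}\cdot{\bf e}|\le\frac\Delta2 . \tag{3.9}$$

From (3.6) and (3.7),

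$$\delta\lesssim4.8\times10^{-13}\;\frac{0.1}{|K\cos\chi|}\ {\rm GeV}^{-2}. \tag{3.10}$$

A single pulsar cannot exclude every orientation. For instance, precession about the line of sight leaves $\zeta$ unchanged. We therefore treat ${\bf e}$ as isotropically distributed relative to $\Theta^{\mu\nu}$, so that $\hat{\boldsymbol\theta}\cdot{\bf e}$ is uniform on $[-1,1]$. The probability $p$ that (3.9) holds then obeys

$$p\le\frac\Delta2+\frac\delta{|\boldsymbol\theta|}. \tag{3.11}$$

To bound $\boldsymbol\xi\equiv\boldsymbol\xi_{\rm Gal}$, we take ${\bf u}$ to be independent of ${\bf e}$ and Gaussian about an arbitrary mean. For the dispersion of each component we use $\sigma=190$ km/s [18]. By (3.5), at fixed ${\bf e}$ the quantity $\boldsymbol\theta\cdot{\bf e}$ is Gaussian with standard deviation $\sigma|\boldsymbol\xi\times{\bf e}|$. Whatever its mean, its probability density is at most $(\sqrt{2\pi}\,\sigma|\boldsymbol\xi\times{\bf e}|)^{-1}$. The average of $|\boldsymbol\xi|/|\boldsymbol\xi\times{\bf e}|$ over the sphere is $\pi/2$, and so

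$$p\le\frac\Delta2+\sqrt{\frac\pi2}\;\frac\delta{\sigma|\boldsymbol\xi|}. \tag{3.12}$$

This holds for any $\boldsymbol\theta_{\rm Gal}$. It therefore allows for cancellation between the two terms of (3.5).

Rejecting parameters for which $p<0.05$, we obtain

$$|\boldsymbol\xi|\lesssim3\times10^{-8}\;\frac{0.1}{|K\cos\chi|}\ {\rm GeV}^{-2}, \tag{3.13}$$

$$|\boldsymbol\theta|\lesssim1.5\times10^{-11}\;\frac{0.1}{|K\cos\chi|}\ {\rm GeV}^{-2}, \tag{3.14}$$

the latter in the rest frame of the pulsar. For $\chi=45^\circ$ the table gives $|K\cos\chi|$ between 0.06 and 0.28, so 0.1 is representative. With this value,

$$|\Theta^{ti}|\lesssim(6\ {\rm TeV})^{-2},\qquad|\Theta^{ij}|\lesssim(260\ {\rm TeV})^{-2}. \tag{3.15}$$

The 95% confidence level refers to the unknown orientation and velocity. It does not include the uncertainty in $K\cos\chi$, which has not been measured for this star. Even for $|K\cos\chi|=10^{-3}$, however, (3.13) is more than eleven orders of magnitude below the redshift bound of $10^6\,{\rm GeV}^{-2}$. It is then still five orders below the sensitivity projected for magnetars in [5].

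### 3.3 Possible application to other stars

The two arguments in this subsection are estimates only, and (3.13) and (3.14) do not use them.

The first concerns large $\Theta$. We assumed that the precession is slow compared with the rotation, and that the induced fields are small compared with the star's own. This holds for $|\boldsymbol\theta|\lesssim10^{-6}\,{\rm GeV}^{-2}$ and $|\boldsymbol\xi|\lesssim10^{-3}\,{\rm GeV}^{-2}$, and strictly the precession argument excludes values only up to these. Larger values would be visible in a different way. Outside any star, the solution of $-\nabla^2{\bf A}=4\pi{\bf J}$ with the current (3.1) contains the term

$${\bf A}=-\frac{(2-\eta)\,GM^2}{8r^3}\;\boldsymbol\theta\times{\bf n}. \tag{3.16}$$

Interior currents cannot cancel it, since a dipole potential falls off as $r^{-2}$. For a neutron star, its polar field is at least $4\times10^{15}\,(|\boldsymbol\theta|/{\rm GeV}^{-2})$ Gauss. Neglecting screening by plasma, $|\boldsymbol\theta|\gtrsim10^{-6}\,{\rm GeV}^{-2}$ would thus overwhelm the $10^8$ Gauss fields of millisecond pulsars. Above about $10\,{\rm GeV}^{-2}$ the expansion in $\Theta$ becomes unreliable for neutron stars. There (3.16) would give typical white dwarfs fields of tens of kilogauss or more, which most of them lack.

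The second concerns longer times. There is statistical evidence that the spins and velocities of pulsars stay correlated for up to about $10^7$ yr [19]. Precession through more than a radian would erase much of this correlation. A pulsar with $P=0.5$ s, $\dot P=5\times10^{-15}$ and $|K\cos\chi|=0.1$ has $|\Gamma|\approx0.1\,{\rm GeV^2\,s^{-1}}$ and a characteristic age of $5\times10^{13}$ s. This suggests a sensitivity of a few times $10^{-13}\,{\rm GeV}^{-2}$ for $\Theta^{ij}$, and a few times $10^{-10}\,{\rm GeV}^{-2}$ for $\Theta^{ti}$. Establishing such limits would need a population analysis, which we have not carried out.

## A Appendix

Here we derive (2.9) with $\eta=1$. The $GL(2,C)$ Einstein action [1,4] is

$$S=\kappa\int d^4x\;\epsilon^{\mu\nu\rho\sigma}\,{\rm tr}\,\gamma_5\,\hat E_\mu\star\hat E_\nu\star\hat{\cal F}_{\rho\sigma}, \tag{A.1}$$

where $\epsilon$ is the permutation symbol, with $\epsilon^{0123}=\epsilon_{0123}=1$. The commutative fields are constrained to be $E_\mu=e^a_\mu\gamma_a$ and ${\cal A}_\mu=\omega_\mu+A_\mu{\bf 1}$. The curvature is then ${\cal F}_{\mu\nu}={\cal R}_{\mu\nu}+F_{\mu\nu}{\bf 1}$, with ${\cal R}$ the Lorentz curvature matrix. At first order we may use the torsion-free connection. The constant $\kappa$ is fixed by requiring the undeformed Lagrangian to be the Einstein one, which gives

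$$\kappa\,{\rm tr}\,\gamma_5E_\alpha E_\beta{\cal R}_{\rho\sigma}=\frac{\sqrt{-g}}{64\pi G}\,\epsilon_{\alpha\beta\lambda\tau}R^{\lambda\tau}{}_{\rho\sigma}. \tag{A.2}$$

Let ${\cal D}=\partial+i[{\cal A},\cdot\,]$ and $U[X]=\frac14\Theta^{\alpha\beta}[{\cal A}_\alpha,(\partial_\beta+{\cal D}_\beta)X]_+$, where $[\ ,\ ]_+$ is the anticommutator. In the sign convention of (1.1), the Seiberg-Witten map [3,4] is

$$\hat E_\mu=E_\mu+U[E_\mu],\qquad
\hat{\cal F}_{\rho\sigma}={\cal F}_{\rho\sigma}+U[{\cal F}_{\rho\sigma}]-\tfrac12\Theta^{\alpha\beta}[{\cal F}_{\rho\alpha},{\cal F}_{\sigma\beta}]_+ . \tag{A.3}$$

We use two first order identities (see [4]). One follows by expanding both sides, and the other by integrating by parts:

$$(X+U[X])\star(Y+U[Y])=XY+U[XY]+\tfrac i2\Theta^{\alpha\beta}{\cal D}_\alpha X\,{\cal D}_\beta Y,$$

$$\int{\rm tr}\,\gamma_5\,U[Z]=\tfrac12\Theta^{\alpha\beta}\int{\rm tr}\,\gamma_5\,{\cal F}_{\alpha\beta}Z . \tag{A.4}$$

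When these are applied to (A.1), the terms ${\cal D}X\,{\cal D}Y$ give nothing linear in $A_\mu$. This is because $A_\mu$ drops out of ${\cal D}$, and ${\rm tr}\,\gamma_5\gamma_a\gamma_b=0$. The remaining terms linear in $F$ are

$$\frac\kappa2\,\Theta^{\alpha\beta}\epsilon^{\mu\nu\rho\sigma}\,{\rm tr}\,\gamma_5E_\mu E_\nu\bigl(F_{\alpha\beta}{\cal R}_{\rho\sigma}+F_{\rho\sigma}{\cal R}_{\alpha\beta}-2F_{\alpha\rho}{\cal R}_{\beta\sigma}-2F_{\beta\sigma}{\cal R}_{\alpha\rho}\bigr). \tag{A.5}$$

After antisymmetrizing in $\rho\sigma$, the parenthesis is totally antisymmetric, and it equals $\frac14\epsilon_{\alpha\beta\rho\sigma}\epsilon^{\gamma\delta\lambda\tau}F_{\gamma\delta}{\cal R}_{\lambda\tau}$. Using $\epsilon^{\mu\nu\rho\sigma}\epsilon_{\alpha\beta\rho\sigma}\Theta^{\alpha\beta}=4\Theta^{\mu\nu}$ and (A.2), we find

$${\cal L}_1=\frac{\sqrt{-g}}{128\pi G}\,\Theta^{\alpha\beta}F_{\mu\nu}\,\epsilon^{\mu\nu\rho\sigma}\epsilon_{\alpha\beta\lambda\tau}R^{\lambda\tau}{}_{\rho\sigma}. \tag{A.6}$$

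This has the form of Horndeski's coupling [20], with one field strength replaced by $\Theta$.

Now take $ds^2=-N^2dt^2+e^{-2\Psi}d{\bf x}^2$ and $F_{ij}=\epsilon_{ijk}B_k$. The contraction in (A.6) is $16B_i\theta_jR^{tj}{}_{ti}$. Here $R^{tj}{}_{ti}=-\nabla^j\nabla_iN/N$, with $\nabla_i$ the covariant derivative of the spatial metric. Hence

$${\cal L}_1=-\frac{e^{-\Psi}}{8\pi G}\,B_i\theta_j\bigl(\partial_i\partial_jN+\partial_i\Psi\,\partial_jN+\partial_j\Psi\,\partial_iN-\delta_{ij}\,\partial_k\Psi\,\partial_kN\bigr). \tag{A.7}$$

Since $\partial_iB_i=0$, an integration by parts turns the first term in the parenthesis into $\partial_i\Psi\,\partial_jN$. Setting $N=1+\Phi$ and $\Psi=\Phi$ then gives (2.9) with $\eta=1$.
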